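# A short proof of the characterisation of narrow operators on C(K,E)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilik, Kadets, Shvidkoy, Sirotkin and Werner characterised the strong Daugavet and narrow operators on $C(K,E)$. We prove their theorem in full generality with one elementary lemma and a single averaging argument. We also give a direct proof of their theorem on unconditional sums, which needs neither vanishing sets nor a reduction to scalar functions.

## 1. Statements and previous work

Let $K$ be a nonempty compact Hausdorff space, $E\ne\{0\}$ a real Banach space, and $X=C(K,E)$. Operators are bounded and linear, with values in an arbitrary Banach space $Z$. We write $B_E$ and $S_E$ for the closed unit ball and the unit sphere, and identify vectors of $E$ with constant functions.

The letters $U,W$, with or without indices, always denote **nonempty open** subsets of $K$. Let $X(U)$ be the space of functions in $X$ that vanish off $U$. A *bump in $U$* is a continuous function $\varphi:K\to[0,1]$ that vanishes off $U$ and attains the value $1$.

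An operator $T:X\to Z$ is a *strong Daugavet operator* if for all $f,g\in S_X$ and $\varepsilon>0$ there is $u\in B_X$ with
$$\|f+u\|>2-\varepsilon,\qquad \|T(u-g)\|<\varepsilon .$$
It is *narrow* if $(T,x^*):X\to Z\oplus_1\mathbb R$ is a strong Daugavet operator for every $x^*\in X^*$. These notions come from [6]. For $x,y\in E$ put
$$D(x,y,\varepsilon)=\{e\in E:\ \|y+e\|<1+\varepsilon,\ \|x+y+e\|>2-\varepsilon\}.$$

The main theorem is the following.

**Theorem A** ([1, Theorem 3.7]). *For an operator $T:X\to Z$ the following are equivalent.*

1. *$T$ is a strong Daugavet operator.*
2. *For all $U$, $x\in S_E$, $y\in B_E$ and $\varepsilon>0$ there are $W\subset U$, $e\in D(x,y,\varepsilon)$ and $h\in X(U)$ such that $\|h\|\le2+\varepsilon$, $\|Th\|<\varepsilon$, and $\|h(t)-e\|<\varepsilon$ for $t\in W$.*
3. *For all $U$, $x\in S_E$, $y\in B_E$ and $\varepsilon>0$ there is $h\in X(U)$ such that $\|Th\|<\varepsilon$, $\|y+h\|<1+\varepsilon$ and $\|x+y+h\|>2-\varepsilon$.*

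*If $K$ has no isolated points, these conditions are also equivalent to:*

4. *$T$ is narrow.*

The other principal result of [1] concerns sums. An operator $T$ is *$C$-narrow* if there is a constant $\lambda$ such that, for all $U$, $x\in S_E$ and $\varepsilon>0$, some $f\in X(U)$ satisfies $\|f\|\le\lambda$, $\|Tf\|<\varepsilon$, and $\|f(t)-x\|<\varepsilon$ at some point $t$.

**Theorem B** ([1, Theorem 4.4 and Proposition 4.2]). *Let $T,T_n:X\to Z$ be operators such that $\sum_n z^*(T_nf)$ converges absolutely to $z^*(Tf)$ for all $f\in X$ and $z^*\in Z^*$. Suppose that every $T_n$ is $C$-narrow. Then for all $U$, $x\in E$ and $\varepsilon>0$ there is a bump $\varphi$ in $U$ with $\|T(\varphi x)\|<\varepsilon$. In particular, $T$ is $C$-narrow.*

The space $E$ is *USD-nonfriendly* if there is $\alpha>0$ such that every closed absolutely convex set meeting all the sets $D(x,y,\varepsilon)$, with $x,y\in S_E$ and $\varepsilon>0$, contains $\alpha B_E$.

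**Corollary C** ([1, Corollary 4.5]). *If $E$ is separable and USD-nonfriendly, then a pointwise unconditionally convergent sum of narrow operators on $X$ is narrow.*

### Previous proofs

For $E=\mathbb R$, the characterisation is due to Kadets, Shvidkoy and Werner [6], building on Kadets and Popov [4]. The only proof of the general Theorem A that I know is the one in [1]. It uses two separate inductions:

- The first proves (1)⇒(2). It relies on a lemma passing from the sphere to the ball, a distance estimate for "interpolating pairs", and three sublemmas. Its tolerances grow like $9^k\delta$.
- The second proves (2)⇒(3), and repeats the norm estimates of the first.

A shorter argument using ultrapowers appears in [2]. It treats restrictions to a summand of $X_1\oplus_\infty X_2$.

The proof of Theorem B in [1] first reduces to scalar functions by a further averaging construction. It then proves two lemmas on "vanishing sets" and applies the Bessaga–Pełczyński theorem in $C(K)^*$. Kadets and Popov [5] gave another proof of the sum theorem for scalar $C(K)$. A recent account of the subject is [3]. I have seen only the abstracts of [3] and [5], so the detailed comparison below is with [1].

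### What is new

The contribution is in the proofs.

**Theorem A needs only one induction.** Conditions (1) and (2) supply the same local step. The resulting perturbation may be nonzero outside $U$, or too large inside $U$. One fixed cut-off function keeps these two defects apart, so a single average removes both. The cut-off gives an exact telescoping identity, which replaces the interpolation and the subsequent correction. Starting the partial sums at $nx$ makes the errors additive, so every step uses the same tolerance $1/n$.

**Theorem B needs only one sequence of bumps.** Applying Schur's theorem to this sequence proves the result directly for vector-valued functions. The preliminary reduction in [1] becomes the special case of a series with one term.

Averaging over nested open sets, and feeding each error into the next step, are ideas from [1, 2, 4, 6]. The use of Mazur's theorem, the easy implications in Theorem A, and the Baire argument for Corollary C follow [1]. No result from these papers is assumed.

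## 2. Proof of Theorem A

**Lemma.** *Assume (1) or (2), and let $W$ and $0<\delta\le1$ be given. Let $f\in X$ satisfy $\|f(t)\|\ge1$ on $W$, and let $g\in S_X$ be constant on $W$. Then there are $u\in X$ and $W'\subset W$ such that*

- **(a)** $\|T(u-g)\|<\delta$;
- **(b)** $\|u\|\le4$, *and* $\|u(t)\|\le1$ *for* $t\notin W$;
- **(c)** $\|u(t)\|<1+\delta$ *and* $\|f(t)+u(t)\|>\|f(t)\|+1-\delta$ *for* $t\in W'$.

*Proof.* Write one value of $f$ on $W$ as $rx$, with $r\ge1$ and $x\in S_E$, and put $\eta=\delta/(4r)$. Shrinking $W$ only strengthens the conclusion, so assume that $\|f(t)-rx\|<\eta$ on $W$. We first find $u$ satisfying (a) and (b), and a point $t\in W$ with
$$\|u(t)\|<1+2\eta,\qquad \|x+u(t)\|>2-2\eta. \tag{$*$}$$

Under (1), take a bump $\psi$ in $W$ and apply the definition to $\psi x$, $g$ and $\eta$. We get $u\in B_X$ satisfying (a), and a point $t$ with $\|\psi(t)x+u(t)\|>2-\eta$. Then $\psi(t)>1-\eta$, so $t\in W$ and $(*)$ holds.

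Under (2), let $y$ be the value of $g$ on $W$, and apply (2) to $W,x,y,\eta$. Take $u=g+h$ and any $t\in W$ with $\|h(t)-e\|<\eta$.

In both cases,
$$\|f(t)+u(t)\|\ge r\|x+u(t)\|-(r-1)\|u(t)\|-\eta>r+\eta+1-4r\eta>\|f(t)\|+1-\delta .$$
Thus the inequalities in (c) hold at $t$, and hence on a neighbourhood $W'\subset W$ of $t$. ∎

### Each of (1) and (2) implies (3)

Fix $U$, $x\in S_E$, $y\in B_E$ and $n\in\mathbb N$. Choose a bump $\varphi$ in $U$ that equals $1$ on some $W_0$. Choose $y_1,\dots,y_n\in S_E$ whose mean $\bar y$ satisfies $\|\bar y-y\|\le1/n$. This is possible with $y_k=\pm v$, where $v\in S_E$ and $y=\|y\|v$.

Put $u_0=0$. For $k=1,\dots,n$, obtain $u_k$ and $W_k\subset W_{k-1}$ by applying the Lemma on $W_{k-1}$, with $\delta=1/n$, to
$$f_k=nx+u_1+\dots+u_{k-1},\qquad g_k=\varphi y_k+(1-\varphi)u_{k-1}.$$
The hypotheses hold at each step. By (c), $\|f_k(t)\|\ge n$ on $W_{k-1}$. Also $g_k=y_k$ on $W_0$, while off $W_0$ we have $\|g_k(t)\|\le1$ by (b).

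Set
$$\bar u=\frac1n\sum_{k=1}^n u_k,\qquad h=\varphi\,(\bar u-y)\in X(U).$$
We check the three requirements of (3).

*The image of $h$ is small.* Since $u_k-g_k=\varphi(u_k-y_k)+(1-\varphi)(u_k-u_{k-1})$, summation gives
$$h=\frac1n\sum_{k=1}^n(u_k-g_k)+\varphi(\bar y-y)-\frac1n(1-\varphi)u_n .$$
By (b), $\|(1-\varphi)u_n\|\le1$. Hence (a) gives $\|Th\|\le(1+2\|T\|)/n$.

*The upper bound.* By (b) and (c), $\|u_k(t)\|\le1+1/n$ unless $t\in W_{k-1}\setminus W_k$. For a given $t$ this exception occurs for at most one $k$, and then $\|u_k(t)\|\le4$. So $\|\bar u\|\le1+4/n$, and
$$\|y+h\|=\|(1-\varphi)y+\varphi\bar u\|\le1+4/n .$$

*The lower bound.* Let $t\in W_n$. Then $\varphi(t)=1$, and $n$ applications of (c) give
$$\|x+y+h(t)\|=\frac1n\Big\|nx+\sum_{k=1}^nu_k(t)\Big\|>\frac{n+n(1-1/n)}n=2-\frac1n .$$

Taking $n$ large proves (3).

### The remaining implications

Assume (3). Its function $h$ satisfies $\|h\|<2+\varepsilon$. We can also arrange that
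$$h(t)\in D(x,y,\varepsilon)\quad\text{for some }t\in U. \tag{$**$}$$
Indeed, if $\|x+y\|>2-\varepsilon$, take $h=0$. Otherwise, every point $t$ with $\|x+y+h(t)\|>2-\varepsilon$ lies in $U$. Taking $e=h(t)$ and a small neighbourhood $W$ of $t$ proves (2).

We prove (1) and (4) together. Let $f,g\in S_X$, $x^*\in X^*$ and $0<\varepsilon<1$, where $x^*=0$ in the proof of (1). Choose $t_0$ with $\|f(t_0)\|=1$, and put $x=f(t_0)$, $y=g(t_0)$. Choose $U$ on which $\|f(t)-x\|<\varepsilon$ and $\|g(t)-y\|<\varepsilon$.

We may assume that $\|x^*|_{X(U)}\|<\varepsilon$. This is trivial if $x^*=0$. If $K$ has no isolated points, then $U$ contains infinitely many disjoint sets $U_j$. Since $\sum_j\|x^*|_{X(U_j)}\|\le\|x^*\|$, we can replace $U$ by a suitable $U_j$.

Take $h$ as in (3) and $(**)$. Then
$$\|g+h\|<1+2\varepsilon,\qquad\|f+g+h\|>2-3\varepsilon,\qquad\|Th\|+|x^*(h)|<4\varepsilon .$$
The function $u=(g+h)/(1+2\varepsilon)$ lies in $B_X$ and is within $2\varepsilon$ of $g+h$. Therefore
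$$\|f+u\|>2-5\varepsilon,\qquad \|T(u-g)\|+|x^*(u-g)|<(4+2\|T\|+2\|x^*\|)\varepsilon .$$
This proves (1), and also (4) when $K$ has no isolated points. Finally, (4) implies (1) by definition. ∎

## 3. Proof of Theorem B

We use two classical facts.

- A bounded, pointwise convergent sequence in $X$ is weakly Cauchy, and it is weakly null if its pointwise limit is $0$. To see this, embed $X$ isometrically in $C(K\times(B_{E^*},w^*))$ and use dominated convergence.
- A weakly Cauchy sequence in $\ell_1$ converges in norm (Schur's theorem).

We may assume that $\|x\|=1$. Let $\lambda_n$ be a $C$-narrowness constant for $T_n$, and let $(n_k)$ list every positive integer infinitely often. Put $U_0=U$. Successively choose $f_k\in X(U_{k-1})$ and $U_k$ such that
$$\|f_k\|\le\lambda_{n_k},\qquad \|T_{n_k}f_k\|<1/k,\qquad \overline{U_k}\subset\{t:\|f_k(t)-x\|<1/k\}\subset U_{k-1}.$$
Let $\varphi_k$ be a bump in $U_{k-1}$ that equals $1$ on $U_k$. By compactness, $G=\bigcap_kU_k$ is nonempty. Both $(f_k)$ and $(\varphi_kx)$ converge pointwise to $\chi_Gx$.

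Fix $z^*\in Z^*$. The map $S:X\to\ell_1$, $Sf=(z^*(T_nf))_n$, is bounded by the closed graph theorem. By the two facts above, $S(\varphi_kx)$ converges in norm to some $a\in\ell_1$.

Fix $n$, and let $k\to\infty$ through the indices with $n_k=n$. Along these indices $\varphi_kx-f_k$ is bounded and pointwise null, hence weakly null. Also $T_nf_k\to0$. It follows that $a_n=0$.

Thus $a=0$, and
$$|z^*(T(\varphi_kx))|\le\|S(\varphi_kx)\|_1\longrightarrow0 .$$
Since $z^*$ was arbitrary, $T(\varphi_kx)\to0$ weakly. By Mazur's theorem, some convex combination $\varphi$ of the $\varphi_k$ satisfies $\|T(\varphi x)\|<\varepsilon$. It equals $1$ on $G$, so it is a bump in $U$. ∎

## 4. Proof of Corollary C

Let $\alpha$ be as in the definition of USD-nonfriendliness. We first show that every strong Daugavet operator $R$ on $X$ is $C$-narrow. Fix $U$ and $\varepsilon>0$, and consider the absolutely convex set
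$$F=\{h\in X(U):\ \|h\|\le3,\ \|Rh\|<\alpha\varepsilon\}.$$
For each $D=D(x,y,\eta)$, with $x,y\in S_E$ and $\eta>0$, the set
$$O_D=\{t\in U:\ h(t)\in D\text{ for some }h\in F\}$$
is open. It is dense in $U$, by (3) and $(**)$ applied to the open subsets of $U$.

By separability there are countably many such sets $D_j$ with the property that every $D$ contains one of them. Baire's theorem gives a point $t\in\bigcap_jO_{D_j}$. Then $\{h(t):h\in F\}$ meets every $D$, so its closure contains $\alpha B_E$. Given $x\in S_E$, choose $h\in F$ with $\|h(t)-\alpha x\|<\alpha\varepsilon$. The function $h/\alpha$ shows that $R$ is $C$-narrow, with $\lambda=3/\alpha$.

Now let $T$ be a pointwise unconditionally convergent sum of strong Daugavet operators $T_n$. It is bounded by the uniform boundedness principle. Given $U,x,y,\varepsilon$ as in (3), Theorem B provides a bump $\varphi$ in $U$ such that $h=\varphi(x-y)$ satisfies $\|Th\|<\varepsilon$. Moreover $\|y+h\|\le1$ and $\|x+y+h\|=2$. By Theorem A, $T$ is a strong Daugavet operator.

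If the $T_n$ are narrow, apply this conclusion, for each $x^*\in X^*$, to
$$(T,x^*)=(T_1,x^*)+\sum_{n\ge2}(T_n,0).$$
It follows that $T$ is narrow. ∎

## 5. The examples

The proofs above do not use this section. For completeness, we verify the examples announced in the abstract of [1]. In the first two, $A$ is a closed absolutely convex set meeting every $D(x,y,\varepsilon)$ with $x,y\in S_E$.

**Locally uniformly convex spaces are USD-nonfriendly.** We follow [1]. Fix $x\in S_E$. If $y\in S_E$ and $a_j\in A\cap D(x,y,1/j)$, then local uniform convexity gives $y+a_j\to x$. So $x-y\in A$, and likewise $x+y\in A$. Hence $y\in A$, and $\alpha=1$ works.

**Finite-dimensional spaces are USD-nonfriendly.** Choose $N\ge2$ such that among any $N$ points of $B_E$, two are at distance less than $1$. Suppose that $A$ does not contain $N^{-1}B_E$. By separation, some $e^*\in S_{E^*}$ satisfies $|e^*|\le1/N$ on $A$. Choose $y\in S_E$ with $e^*(y)=1$.

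For each $s\ne0$, compactness applied to the sets $A\cap D(-s/\|s\|,y,1/j)$ gives $z\in B_E\cap(y+A)$ with $\big\|z-s/\|s\|\big\|=2$. Hence $\|z-s\|=1+\|s\|$. Start with $z_1=y$, and choose $z_{k+1}$ in this way for $s=z_1+\dots+z_k$. Here $\|s\|\ge e^*(s)\ge k(1-1/N)>0$. For $j\le k<N$ we obtain
$$\|z_{k+1}-z_j\|\ge1+\|s\|-(k-1)\ge2-k/N>1,$$
contrary to the choice of $N$.

**Two narrow operators on $C([0,1],\ell_1)$ whose sum is not narrow.** We use the operators of [1]. Regard a sequence of signs $\sigma$ as a functional on $\ell_1$, and put $T_\sigma f=\sigma\circ f\in C[0,1]$. Given $U,x,y,\varepsilon$ as in (3), let
$$v_m=\tfrac{1+\sigma(y)}2\,\sigma_me_m-\tfrac{1-\sigma(y)}2\,\sigma_{m+1}e_{m+1},$$
where $(e_m)$ is the unit vector basis. Then $\|v_m\|=1$, $\sigma(v_m)=\sigma(y)$ and $\|x+v_m\|\to2$. For a bump $\varphi$ in $U$ and large $m$, the function $h=\varphi(v_m-y)$ verifies (3). So $T_\sigma$ is narrow.

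The sum $R$ of the operators for $\sigma=(1,1,1,\dots)$ and $\sigma=(1,-1,-1,\dots)$ maps each function to twice its first coordinate. If $u\in B_X$ and $\|R(u+e_1)\|<1$, then the first coordinate of $u$ is everywhere less than $-1/2$. This forces $\|e_1+u\|\le1$. Thus $R$ fails the definition of a strong Daugavet operator for $f=e_1$, $g=-e_1$ and $\varepsilon=1$.

## References

1. D. Bilik, V. Kadets, R. Shvidkoy, G. Sirotkin, D. Werner, *Narrow operators on vector-valued sup-normed spaces*, Illinois J. Math. 46 (2002), 421–441. Numbering follows arXiv:math/0106227.
2. D. Bilik, V. Kadets, R. Shvidkoy, D. Werner, *Narrow operators and the Daugavet property for ultraproducts*, arXiv:math/0107132.
3. V. Kadets, M. Martín, A. Rueda Zoca, D. Werner, *Banach spaces with the Daugavet property*, preliminary version, 2025, hdl.handle.net/10481/104200.
4. V. Kadets, M. Popov, *The Daugavet property for narrow operators in rich subspaces of the spaces $C[0,1]$ and $L_1[0,1]$*, St. Petersburg Math. J. 8 (1997), 571–584.
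5. V. Kadets, M. Popov, *Some stability theorems on narrow operators acting in $L_1$ and $C(K)$*, Mat. Fiz. Anal. Geom. 10 (2003), 49–60.
6. V. Kadets, R. Shvidkoy, D. Werner, *Narrow operators and rich subspaces of Banach spaces with the Daugavet property*, Studia Math. 147 (2001), 269–298; arXiv:math/0005278.
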